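\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\res}{\mathop{\mathrm{res}}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\bigk}{\mathop{\mathbf{K}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\par\smallskip\noindent\textsc{#1.} }{\hspace*{\fill}$\boxtimes$\par\medskip}

\begin{document}

\title{Badly approximable Mahler products in an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g(x)=x^{-1}\prod_{t\ge0}P(x^{-d^t})$, where $P(0)=1$ and $\deg P<d$.
We give a recurrence for the continued fraction of $g$ which is valid for
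every $d\ge2$ and over every field. We deduce that, for every $d$ and almost
all $P$ with rational coefficients, all partial quotients of $g$ are linear.
The non-zero values $g(b)$ at integers $|b|\ge2$ then have irrationality
exponent two. In natural one-parameter families there are only finitely many
exceptions. On the other hand, we disprove Badziahin's conjectural list of
the exceptions for $d=3$, and show that for each $d\ge3$ the exceptional
integer polynomials are Zariski dense.
\end{abstract}

\section{Introduction}

A Laurent series in $x^{-1}$ over a field $\FF$ has a continued fraction
whose partial quotients are polynomials. We call the series \emph{badly
approximable} if this continued fraction is infinite and its partial
quotients have bounded degrees. For $\FF=\QQ$ this property often governs the
rational approximations to the values of the series. Their quality is
measured by the irrationality exponent: $\mu(\xi)$ is the supremum of all
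$\mu$ such that $|\xi-p/q|<q^{-\mu}$ for infinitely many rationals $p/q$.

Fix $d\ge2$. For $\vu=(u_1,\ldots,u_{d-1})\in\FF^{d-1}$ put
$P(x)=1+u_1x+\cdots+u_{d-1}x^{d-1}$, $P^*(x)=x^{d-1}P(x^{-1})$ and
\begin{equation}\label{def_g}
g_\vu(x)=x^{-1}\prod_{t=0}^\infty P(x^{-d^t}),\qquad\mbox{so that}\quad
g_\vu(x)=P^*(x)\,g_\vu(x^d).
\end{equation}
The choice $d=2$, $u_1=-1$ gives the Thue--Morse series.
Bugeaud~\cite{Bu} used the non-vanishing of its Hankel
determinants~\cite{APWW} to show that its values have exponent two. Bugeaud,
Han, Wen and Yao~\cite{BHWY} extended the method to a wide class of Mahler
functions. Badziahin then found an exact formula~\cite[Theorem~2]{Ba2}, which
for our series reads as follows.

\medskip\noindent\textbf{Theorem B.} \emph{Let $\vu\in\QQ^{d-1}$ and
$g_\vu\notin\QQ(x)$. Let $d_1<d_2<\cdots$ be the degrees of the denominators
of the convergents of $g_\vu$. If $b\in\ZZ$, $|b|\ge2$ and $g_\vu(b)\ne0$,
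then $\mu(g_\vu(b))=1+\limsup_{k\to\infty}d_{k+1}/d_k$.}
\medskip

By \cite[Proposition~1]{Ba1}, $g_\vu$ is badly approximable exactly when it
has infinitely many partial quotients and all of them are linear.
Equivalently, none of its Hankel determinants vanishes. We call $\vu$
\emph{exceptional} if this fails. Thus, \emph{if $\vu\in\QQ^{d-1}$ is not
exceptional, then $\mu(g_\vu(b))=2$ for all integers $|b|\ge2$ with
$g_\vu(b)\neq0$.}

The study of exceptional vectors was started by Badziahin~\cite{Ba1}, who
obtained recurrences for the continued fraction when $d=2$ and $d=3$. For
$d=2$ he proved that $0$ and $1$ are the only exceptional rationals. For
$d=3$ he conjectured that the exceptional integer pairs $(u,v)$ are precisely
\begin{equation}\label{list}
(s,s^2),\qquad (s^3,-s^2(s^2+1)),\qquad(\pm2,1)\qquad(s\in\ZZ).
\end{equation}
He confirmed this on the coordinate axes and in the region $u^2\ge6$,
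$v\ge\max\{3u^2-1,2u^2+8\}$. Badziahin and Eggins~\cite{BE} gave congruence
conditions under which $(u,v)$ is not exceptional; these cover about $82\%$
of the integer pairs in $[-1000,1000]^2$. A recent preprint of
Han~\cite{Han} treats many congruence classes of integer polynomials,
including some with $\deg P\ge d$, mainly for $d=2,3,5$. Much less was known
for general $d$. When $d$ is not a prime power, \cite{Ba1} leaves open even
whether the Hankel determinants are non-zero as polynomials in $\vu$.

\subsection{Main results}

We call a polynomial $\ell$ of degree at most $d-2$ \emph{regular} if
\begin{equation}\label{regular}
\frac{\ell(x)}{P^*(x)}=\bigk_{j=2}^{d}\frac{b_j}{x+a_j}
:=\cfrac{b_2}{x+a_2+\cfrac{b_3}{\ddots+\cfrac{b_d}{x+a_d}}}
\end{equation}
for some $a_j\in\FF$ and non-zero $b_j\in\FF$. Such an $\ell$ is invertible
modulo $P^*$, and $\ell^{-1}$ will denote its inverse of degree at most
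$d-2$. The first result extends the recurrences and the criterion of
\cite[Theorems 1--3]{Ba1} to all $d$ and all fields.

\begin{theorem}\label{th_rec}
Let $d\ge2$ and $\vu\in\FF^{d-1}$. Put $\beta_1=1$ and $\alpha_{dn+1}=-u_1$
for $n\ge0$, and let $\ell_0$ be the remainder of $x^d-u_1$ modulo $P^*$. As
long as $\ell_n$ is regular, define
\begin{gather*}
\frac{\ell_n}{P^*}=\bigk_{j=2}^d\frac{\beta_{dn+j}}{x+\alpha_{dn+j}},\qquad
\beta_{dn+d+1}=\frac{(-1)^{d-1}\beta_{n+2}}{\beta_{dn+2}\cdots\beta_{dn+d}},\\
\ell_{n+1}=\bigl(x^d+\alpha_{n+2}+\beta_{n+2}\,\ell_n^{-1}\bigr)\bmod P^*.
\end{gather*}
The series $g_\vu$ is badly approximable if and only if every $\ell_n$ is
regular. In that case $g_\vu=\bigk_{i=1}^\infty\beta_i/(x+\alpha_i)$.
\end{theorem}

Next we extend the finiteness of the exceptional set for $d=2$ to
one-parameter families in every base. Put $u_0=1$, $u_i=0$ for $i\ge d$, and
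\[
W_k(\vu)=\det(u_{i+j})_{0\le i,j<k}\qquad(1\le k\le d).
\]
We have $W_1=1$. For $k\ge2$, $W_k$ is, up to sign, a monic polynomial of
degree $k$ in $u_{k-1}$. We write $\lambda\circ\vw=(\lambda w_1,\lambda^2w_2,
\ldots,\lambda^{d-1}w_{d-1})$, which corresponds to replacing $P(x)$ by
$P(\lambda x)$.

\begin{theorem}\label{th_fin}
{\rm(a)} Let $d\ge2$ and let $\vw\in\QQ^{d-1}$ satisfy
$W_1(\vw)\cdots W_d(\vw)\ne0$. Then $\lambda\circ\vw$ is exceptional for only
finitely many $\lambda\in\QQ$.

{\rm(b)} Let $d=2m+1\ge3$ and fix $u_1,\ldots,u_{d-2}\in\QQ$, which determine
$W_1,\ldots,W_m$. If $W_1\cdots W_m=0$, then $\vu$ is exceptional for every
$u_{d-1}$. Otherwise it is exceptional for only finitely many
$u_{d-1}\in\QQ$.
\end{theorem}

In particular, for $d=3$ and \emph{every} $u\in\QQ$ only finitely many
$v\in\QQ$ make $(u,v)$ exceptional. Our main result says that exceptional
vectors have density zero in every base. Let $\QQ_N$ be the set of rationals
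$a/b$ with $|a|\le N$ and $1\le b\le N$.

\begin{theorem}\label{th_dens}
Let $d\ge2$ and let the integer $N$ tend to infinity.

{\rm(a)} The proportion of exceptional vectors in $\QQ_N^{d-1}$ tends to
zero.

{\rm(b)} The proportion of exceptional vectors among $\vu\in\ZZ^{d-1}$ with
$|u_j|\le N^j$ for all $j$ is $O_d(N^{-(d-1)/(2d)})$.

Hence, in both senses, almost every $\vu$ satisfies $\mu(g_\vu(b))=2$ for all
integers $|b|\ge2$ with $g_\vu(b)\neq0$.
\end{theorem}

Nevertheless, for $d\ge3$ the exceptional vectors cannot be confined to
finitely many hypersurfaces.

\begin{theorem}\label{th_exc}
Let $d\ge3$, $k\ge1$ and $s\in\ZZ$ with $|s|\ge2$. Suppose that
$\vu\in\QQ^{d-1}$ satisfies $u_1=s^{d^k}$ and $P^*(s)=0$. Then $\vu$ is
exceptional, and for every integer $|b|\ge2$ with $g_\vu(b)\neq0$,
\[
\mu(g_\vu(b))\ge2+\frac{2}{d^k-1}.
\]
The exceptional integer vectors are Zariski dense in $\QQ^{d-1}$. For $d=3$
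the vectors above are
\begin{equation}\label{new}
\bigl(s^{3^k},\,-s^2-s^{3^k+1}\bigr),
\end{equation}
and for fixed $s$ their exponents $\mu(g_\vu(b))$ tend to $2$ as
$k\to\infty$.
\end{theorem}

For $k\ge2$ the pair~\eqref{new} is not in the list~\eqref{list}, so the
conjecture from~\cite{Ba1} is false. The smallest such pairs are
$(\pm512,-1028)$, just outside the range $|u|,|v|<1000$ tested there. We also
see that integer pairs produce infinitely many different exponents, in
addition to the values $2$, $12/5$ and $3$ found in~\cite{Ba1,Ba2}.

The conjecture does come close to the truth when $|v|$ is large.

\begin{theorem}\label{th_d3}
Let $d=3$ and $\varepsilon>0$. Only finitely many exceptional pairs
$(u,v)\in\ZZ^2$ satisfy $|v|\ge(1+\varepsilon)|u|^{4/3}$ and
$u^2-v\notin\{0,3\}$.
\end{theorem}

The second family in~\eqref{list} shows that this fails for $\varepsilon=0$.

We do not obtain a complete list of the exceptional pairs for $d=3$. In
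particular, we cannot decide whether the parabola $v=u^2-3$ must be excluded
in Theorem~\ref{th_d3}. We also leave open the analogue of
Theorem~\ref{th_fin}(b) for even $d\ge4$, and that of
Theorem~\ref{th_dens}(b) for the cubes $|u_j|\le N$.

The positive results are proved by finding a region which the recurrence
cannot leave. For $d=3$ and the real absolute value this idea appears in
\cite[Theorem~8]{Ba1}. We use it at all places of $\QQ$.

\section{Continued fractions and Hankel determinants}

We write $O(x^{-n})$ for a series of degree at most $-n$, $[f]$ for the
polynomial part of $f$, and $\res f$ for its coefficient at $x^{-1}$. When an
absolute value on $\FF$ is given, $\|\ell\|$ is the largest absolute value of
a coefficient of the polynomial $\ell$.

For $f=\sum_{i\ge0}c_ix^{-i-1}$ let $H_k=H_k(f)=\det(c_{i+j})_{0\le i,j<k}$.
Let $H'_k$ be the same determinant with the last column replaced by
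$(c_k,\ldots,c_{2k-1})^T$. We set $H_0=1$ and $H'_0=0$. The following facts
are classical; see~\cite{HT,Wall}.

For $n\ge1$ one has $H_n\ne0$ if and only if $n$ is the degree of the
denominator of a convergent of $f$. If $\deg(qf-p)<-\deg q$, then $p/q$ is a
convergent after reduction (Legendre's theorem). The determinants
$H_1,\ldots,H_n$ are all non-zero if and only if there are \emph{tails}
$\tau_0=f,\tau_1,\ldots,\tau_n$, all $O(x^{-1})$, with
\[
\tau_{k-1}=\frac{\beta_k}{x+\alpha_k+\tau_k},\qquad\beta_k\neq0\qquad
(1\le k\le n).
\]
In this case, for $k\le n$,
\begin{equation}\label{heil}
\beta_1=H_1,\qquad \beta_k=-\frac{H_kH_{k-2}}{H_{k-1}^2}\ \ (k\ge2),\qquad
\alpha_1+\cdots+\alpha_k=-\frac{H'_k}{H_k}.
\end{equation}
The convergents $p_k/q_k$, with $q_k$ monic, satisfy
\begin{gather}
f=\frac{p_n+\tau_np_{n-1}}{q_n+\tau_nq_{n-1}},\qquad
p_nq_{n-1}-p_{n-1}q_n=(-1)^{n-1}\beta_1\cdots\beta_n=\frac{H_n}{H_{n-1}},
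\label{conv}\\
q_nf-p_n=O(x^{-n-1}),\qquad \res(fq_n^2)=\frac{H_{n+1}}{H_n}.\label{orth}
\end{gather}
By Cramer's rule, the coefficients of $H_nq_n$ are integer polynomials in the
$c_i$. Finally, for any $f=O(x^{-1})$ and any constant $\alpha$,
\begin{equation}\label{shift}
H_{k+1}\Bigl(\frac1{x+\alpha+f}\Bigr)=(-1)^kH_k(f).
\end{equation}
In particular, if $h=x^{-1}+O(x^{-2})$ and $a$ is a constant, then $h$ and
$h/(1+ah)$ have the same Hankel determinants.

For a polynomial $\ell$ of degree at most $d-2$ put
$\Delta_k=H_k(\ell/P^*)$ and $\Delta_k'=H'_k(\ell/P^*)$. Then $\ell$ is
regular if and only if $\Delta_1\cdots\Delta_{d-1}\neq0$, and
$\Delta_{d-1}$ equals the resultant $\Res(P^*,\ell)$ up to sign. Let $\ell$
be regular and let $A/C$ be the penultimate convergent of~\eqref{regular},
with $C$ monic of degree $d-2$. By~\eqref{conv},
\begin{equation}\label{inv}
\ell C-AP^*=\Pi:=(-1)^db_2\cdots b_d=\frac{\Delta_{d-1}}{\Delta_{d-2}},
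\qquad \ell^{-1}=\frac C\Pi=\frac{Y}{\Delta_{d-1}},
\end{equation}
where $Y=\Delta_{d-2}C$. Note that $1/\Pi$ is the leading coefficient of
$\ell^{-1}$. Also, $\Delta_k$, $\Delta_k'$ and the coefficients of $Y$ are
integer polynomials in $\vu$ and the coefficients of $\ell$.

\section{Recurrent formulae for arbitrary $d$}

Instead of comparing continuants as in~\cite{Ba1}, we carry the functional
equation along the tails. This is in the spirit of Mills and
Robbins~\cite{MR}.

\begin{proof}[Proof of Theorem~\ref{th_rec}]
We prove the following by induction on $n$. If $\ell_0,\ldots,\ell_{n-1}$ are
regular, then the first $dn+1$ partial quotients of $g_\vu$ are linear, have
the stated parameters, and the tails of $g_\vu$ satisfy
\begin{equation}\label{tails}
\tau_{dn+1}(x)=\frac{\ell_n(x)+\tau_{n+1}(x^d)}{P^*(x)}.
\end{equation}
Observe that the quotient of any polynomial $x^d+O(x^{d-2})$ by $P^*$ is
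$x-u_1$.

Since $g_\vu=x^{-1}+u_1x^{-2}+\cdots$, we have $1/g_\vu=x-u_1+\tau_1$.
By~\eqref{def_g},
\[
\frac1{g_\vu(x)}=\frac{x^d-u_1+\tau_1(x^d)}{P^*}
=x-u_1+\frac{\ell_0+\tau_1(x^d)}{P^*}.
\]
This is the case $n=0$.

Assume the statement for $n$, and let $\ell_n$ be regular. Take $A,C,\Pi$
from~\eqref{inv} for $\ell=\ell_n$, and put
\[
t=\tau_{n+1}(x^d)=O(x^{-d}),\qquad \sigma=-\frac{tP^*}{\Pi+tC}=O(x^{-1}).
\]
By~\eqref{inv},
\[
\frac{\ell_n+\sigma A}{P^*+\sigma C}=\frac{\ell_n+t}{P^*}=\tau_{dn+1}.
\]
Thus the next $d-1$ partial quotients of $g_\vu$ are those of $\ell_n/P^*$,
and $\tau_{dn+d}=\sigma$. Since $n+2\le dn+d$, we may now write
$t=\beta_{n+2}/(x^d+\alpha_{n+2}+t')$ with $t'=\tau_{n+2}(x^d)$. This gives
\[
\sigma=\frac{-\beta_{n+2}P^*/\Pi}{x^d+\alpha_{n+2}+\beta_{n+2}\ell_n^{-1}+t'}
=\frac{-\beta_{n+2}/\Pi}{x-u_1+(\ell_{n+1}+t')/P^*},
\]
which completes the induction and proves the ``if'' part.

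Conversely, let $g_\vu$ be badly approximable and let
$\ell_0,\ldots,\ell_{n-1}$ be regular. No Hankel determinant of $\tau_{dn+1}$
vanishes. By~\eqref{tails}, $\tau_{dn+1}=\ell_n/P^*+O(x^{-2d+1})$, so these
two series share $H_1,\ldots,H_{d-1}$. Hence $\ell_n$ is regular.
\end{proof}

\section{The polynomials $P(\lambda x)$ for large $\lambda$}

\begin{proposition}\label{prop_scale}
There is $c=c(d)>0$ with the following property. Let $|\cdot|$ be an absolute
value on $\FF$, let $\vw\in\FF^{d-1}$ have all $|w_j|\le1$, and put
$\delta=\min_{1\le k\le d}|W_k(\vw)|$. If $\lambda\in\FF\setminus\{0\}$ and
$|\lambda|^{1-d}<c\,\delta^2$, then $\lambda\circ\vw$ is not exceptional. For
a non-archimedean absolute value one can take $c=1$.
\end{proposition}

\begin{proof}
We have $0<\delta\le1$. Let $Q$ be the polynomial $P^*$ associated with
$\vw$, and put $\epsilon=\lambda^{1-d}$. Run the recurrence of
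Theorem~\ref{th_rec} for $\lambda\circ\vw$ and rescale it by
\[
\hat\alpha_i=\alpha_i/\lambda,\qquad\hat\beta_i=\beta_i/\lambda^2,\qquad
\hat\ell_n(x)=\lambda^{-d}\ell_n(\lambda x).
\]
For the rest of the proof, regularity, inverses and $\Delta_k$ refer to $Q$.
With $\ell_*=x^d-(x-w_1)Q$ the recurrence becomes
$\hat\alpha_{dn+1}=-w_1$, $\hat\ell_0=\ell_*-\epsilon w_1$ and
\begin{gather*}
\frac{\hat\ell_n}{Q}=\bigk_{j=2}^d\frac{\hat\beta_{dn+j}}{x+\hat\alpha_{dn+j}},
\qquad\hat\beta_{dn+d+1}=
\frac{\pm\epsilon^2\hat\beta_{n+2}}{\hat\beta_{dn+2}\cdots\hat\beta_{dn+d}},\\
\hat\ell_{n+1}=\ell_*+\epsilon\hat\alpha_{n+2}
+\epsilon^2\hat\beta_{n+2}\hat\ell_n^{-1}.
\end{gather*}

Since $Q/x^d=1/(x-w_1+\ell_*/Q)$, formula~\eqref{shift} gives
$\Delta_k(\ell_*)=\pm W_{k+1}(\vw)$. Hence there is $c_1=c_1(d)\in(0,1]$ such
that $\|\ell-\ell_*\|<c_1\delta$ implies $|\Delta_k(\ell)|\ge\delta/2$ for
all $k\le d-1$. Call such $\ell$ \emph{close}. A close polynomial is regular.
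By~\eqref{heil} and~\eqref{inv}, there is $M=M(d)\ge1$ such that every close
polynomial satisfies
\begin{equation}\label{close}
|a_j|\le\frac M\delta,\qquad|b_j|\le\frac M{\delta^2},\qquad
\frac1{|b_2\cdots b_d|}\le\|\ell^{-1}\|\le\frac M\delta.
\end{equation}
Choose $c$ with $cM+c^2M^2\le c_1$. We claim that, for every $n$,
$\hat\ell_n$ is close and
\[
|\hat\alpha_i|\le M/\delta,\qquad|\hat\beta_i|\le M/\delta^2\qquad
(2\le i\le dn+1).
\]
This is clear for $n=0$. If it holds for $n$, then~\eqref{close} extends the
bounds to all $i\le dn+d$, and in particular to $i=n+2$. Therefore
\[
|\hat\beta_{dn+d+1}|\le\frac{|\epsilon|^2M^2}{\delta^3}<1,\qquad
\|\hat\ell_{n+1}-\ell_*\|\le\frac{|\epsilon|M}{\delta}
+\frac{|\epsilon|^2M^2}{\delta^3}<c_1\delta.
\]
The claim follows, and Theorem~\ref{th_rec} applies.

In the non-archimedean case $\|\ell-\ell_*\|<\delta$ implies
$|\Delta_k(\ell)|\ge\delta$, so we can take $c_1=M=1$. The last sum is
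replaced by a maximum, and $c=1$ suffices.
\end{proof}

This settles the question raised after \cite[Lemma~4]{Ba1}.

\begin{corollary}
For every $d\ge2$, every $n\ge1$ and every field $\FF$, the determinant
$H_n(g_\vu)$ is a non-zero element of $\FF[u_1,\ldots,u_{d-1}]$.
\end{corollary}

\begin{proof}
Let $w_1,\ldots,w_{d-1},\lambda$ be indeterminates. Apply
Proposition~\ref{prop_scale} to the field $\FF(\vw,\lambda)$ with
$|f|=2^{\deg_\lambda f}$. Here $\delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_fin}(a)]
After replacing $\vw$ by $n\circ\vw$ for a suitable positive integer $n$, we
may assume that $\vw\in\ZZ^{d-1}$. Put $W=W_1(\vw)\cdots W_d(\vw)$ and let
$\lambda\circ\vw$ be exceptional. Proposition~\ref{prop_scale} gives
$|\lambda|_p^{d-1}\le|W|_p^{-2}$ for every prime $p$, so $W^2\lambda\in\ZZ$.
Now write $\lambda\circ\vw=(L\lambda)\circ(L^{-1}\circ\vw)$ with
$L=\max_j|w_j|$. The same proposition, applied to the usual absolute value,
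bounds $|\lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_dens}(b)]
Write $\vu=N\circ\vw$, so that $|w_j|\le1$. If $\vu$ is exceptional and $N$
is large, Proposition~\ref{prop_scale} gives $W_k(\vw)=O(N^{-(d-1)/2})$ for
some $2\le k\le d$. Fix this $k$ and all coordinates except $w_{k-1}$. As
$\pm W_k$ is monic of degree $k$ in $w_{k-1}$, the number $w_{k-1}$ lies
within $O(N^{-(d-1)/(2k)})$ of one of $k$ complex roots. But $w_{k-1}$ runs
through the multiples of $N^{1-k}$ in $[-1,1]$. So the proportion of such
values is $O(N^{-(d-1)/(2k)}+N^{1-k})=O(N^{-(d-1)/(2d)})$.
\end{proof}

\section{Polynomials with a large last coefficient}

In this section $d\ge3$, $m=\lfloor d/2\rfloor$ and $v=u_{d-1}$. We write
$P^*=S+v$, where $S=x^{d-1}+u_1x^{d-2}+\cdots+u_{d-2}x$. For $v\neq0$ we have
$1\equiv-S/v\pmod{P^*}$. So $\ell_n$ is the remainder modulo $P^*$ of the
monic polynomial $V_n$ of degree $d$ defined by
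\begin{equation}\label{rec_V}
V_0=x^d+\frac{u_1}vS,\qquad
V_{n+1}=x^d-\frac{\alpha_{n+2}}{v}S+\beta_{n+2}\,\ell_n^{-1}.
\end{equation}

Let $V$ be a monic polynomial of degree $d$ and let $\ell=V\bmod P^*$. In the
next lemma $\vu$ and the coefficients of $V$ are indeterminates. We regard
$\Delta_k$, $\Delta'_k$ and $Y$ as polynomials in $v$, whose coefficients are
integer polynomials in the other variables. Put
\[
\Theta_{-1}=1,\qquad\Theta_k=(-1)^kH_{k+1}(S/V)\ \ (k\ge0),\qquad
\nu_k=\max\{0,2k-d+2\}.
\]

\begin{lemma}\label{lem_deg}
{\rm(i)} If $k<m$, then $\Delta_k=\Theta_k$. If $m\le k\le d-1$, then the
leading term of $\Delta_k$ is $\pm\Theta_{d-2-k}v^{\nu_k}$. For even $d$ and
$k=m$ it is $-\Theta_{m-2}v^2$.

{\rm(ii)} We have $\deg_v\Delta'_k\le\nu_k$ for $k\le d-1$, unless $d$ is
even and $k=m-1$. In that case the leading term of $\Delta'_k$ is
$-\Theta_{m-2}v$.

{\rm(iii)} We have $\deg_vY\le d-2$, and the expansion of $Y/\Delta_{d-1}$ in
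powers of $v^{-1}$ begins with $v^{-2}[S^2/V]$.
\end{lemma}

\begin{proof}
Write $V=(x+\omega)S+E$ with $\deg E\le d-2$. Then $\Theta_k=H_k(E/S)$
by~\eqref{shift}. Also $\ell=E-v(x+\omega)$, and
\[
\sum_{i\ge0}c_ix^{-i-1}:=\frac{\ell}{P^*}=\frac V{S+v}-(x+\omega)
=\frac ES-v\frac V{S^2}+v^2\frac V{S^3}-\cdots.
\]
Here $V/S^2=x^{2-d}+\cdots$ and $V/S^3=O(x^{3-2d})$. So $\deg_vc_i\le1$ for
$i\le2d-5$. For $i<d-3$ the coefficient $c_i$ is that of $E/S$, and
$c_{d-3}+v$ does not involve $v$. This proves (i) for $k<m$.

Let $m\le k\le d-2$. In the matrix of $\Delta_k$, the variable $v$ occurs
only in the lower right block $i,j\ge d-2-k$, which has size $\nu_k$. The
coefficients of $v$ in this block form an anti-triangular matrix with $-1$ on
the antidiagonal. The complementary minor is $\Theta_{d-2-k}$. This gives the
leading term of $\Delta_k$, with the stated sign when $\nu_k=2$. For $k=d-1$,
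\[
\Delta_{d-1}=\pm\Res(S+v,V)=\pm\prod_{V(\xi)=0}(v+S(\xi))=\pm v^d+\cdots.
\]

For $k\le d-2$ the columns of $\Delta'_k$ are $(c_j,\ldots,c_{j+k-1})^T$ with
$j\in\{0,\ldots,k-2,k\}$. Only those with $j\ge d-2-k$ involve $v$. There are
$\nu_k$ of them, unless $d=2m$ and $k=m-1$. In that case $v$ occurs only in
the corner entry $c_{d-3}$, whose cofactor is $\Theta_{m-2}$. For $k=d-1$ we
have $\Delta'_{d-1}=-u_1\Delta_{d-1}$ by~\eqref{heil}, since
$a_2+\cdots+a_d=u_1$ in~\eqref{regular}. This proves (ii).

Finally, write $V\ell^{-1}+(S+v)Z=1$ with $\deg Z<d$. Then $Z$ is the inverse
of $S+v$ modulo $V$, so $Z=v^{-1}-v^{-2}S+O(v^{-3})$. Dividing by $V$ and
taking polynomial parts gives
$\ell^{-1}=-[SZ/V]=v^{-2}[S^2/V]+O(v^{-3})$. Since
$\deg_v\Delta_{d-1}=d$, this proves (iii).
\end{proof}

\subsection{The case of odd $d$}

\begin{proposition}\label{prop_odd}
Let $d=2m+1$, let $u_1,\ldots,u_{d-2}\in\QQ$ satisfy $W_1\cdots W_m\neq0$,
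and let $|\cdot|$ be an absolute value on $\QQ$. Then $\vu$ is not
exceptional when $|v|$ is large enough. If the absolute value is $p$-adic,
$u_1,\ldots,u_{d-2}$ are $p$-integral and $W_1\cdots W_m$ is a $p$-adic unit,
then $|v|_p>1$ suffices.
\end{proposition}

\begin{proof}
For $V=x^d$ and $0\le k<m$ we have $\Theta_k=\pm W_{k+1}\ne0$. Hence, by
Lemma~\ref{lem_deg}, $|\Delta_k|\asymp|v|^{\nu_k}$ when $V$ is near $x^d$ and
$|v|$ is large. The sequence $\nu_k$ is $0,\ldots,0,1,3,5,\ldots$, so
$\nu_1\le1$ and its second differences are at most $1$. By~\eqref{heil} and
Lemma~\ref{lem_deg}, there are $0<\eta\le1$ and $M\ge\|S\|$ with the
following property. If $\|V-x^d\|<\eta$ and $|v|>M$, then $\ell$ is regular
and
\[
|a_j|\le M,\qquad|b_j|\le M|v|,\qquad
|\Pi|^{-1}\le\|\ell^{-1}\|\le M|v|^{-2}.
\]

Let $|v|>2M^2/\eta$. We claim that $\|V_n-x^d\|<\eta$, and that
$|\alpha_i|\le M$ and $|\beta_i|\le M|v|$ for $i\le dn+1$. This holds for
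$n=0$. If it holds for $n$, the bounds extend to $i\le dn+d$, and
\eqref{rec_V} and Theorem~\ref{th_rec} give
\[
\|V_{n+1}-x^d\|\le\frac{2M^2}{|v|}<\eta,\qquad
|\beta_{dn+d+1}|\le\frac{M^2}{|v|}<1.
\]
So every $\ell_n$ is regular. Under the last assumptions of the proposition
we can take $M=\eta=1$, and the ultrametric inequality removes the factor
$2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_fin}(b)]
The first $d$ coefficients of $g_\vu$ are $u_0,\ldots,u_{d-1}$, so
$H_k(g_\vu)=W_k$ for $k\le m$. This gives the first assertion. If
$W_1\cdots W_m\ne0$, then by Proposition~\ref{prop_odd} the exceptional $v$
are bounded at every place of $\QQ$, with bound $1$ at all but finitely many
places. There are only finitely many such rationals.
\end{proof}

\subsection{The case of even $d$}

For $d=2m\ge4$ the perturbations in~\eqref{rec_V} are no longer small.
However, modulo $p$ they depend on a single parameter. Put $h=S/x^d$ and
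\[
F_k(a)=H_k(h-ah^2)\qquad(1\le k\le m).
\]
This is a polynomial in $a$ of degree at most $k$ with coefficients in
$\ZZ[u_1,\ldots,u_{2k-2}]$, and $F_k(0)=W_k$. For example, $F_1=1$ and
$F_2=u_2-u_1^2-a^2$.

\begin{proposition}\label{prop_even}
Let $d=2m\ge4$, $\vu\in\QQ^{d-1}$, and let $p$ be a prime. Suppose that
$u_1,\ldots,u_{d-2}$ are $p$-integral, $|v|_p>1$, and none of
$F_2,\ldots,F_m$ has a root modulo $p$. Then $\vu$ is not exceptional.
\end{proposition}

\begin{proof}
All congruences in this proof are modulo $p$. Call $V$ \emph{admissible} if
it is $p$-integral and $H_k(S/V)\not\equiv0$ for $k\le m$. The sequence
$\nu_k$ is now $0,\ldots,0,2,4,\ldots$, and its only non-zero second
difference is $\nu_m-2\nu_{m-1}+\nu_{m-2}=2$. So Lemma~\ref{lem_deg}
and~\eqref{heil} show the following for an admissible $V$. The polynomial
$\ell$ is regular, all $a_j,b_j$ other than $a_m,a_{m+1},b_{m+1}$ are
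$p$-integral, and
\begin{equation}\label{adm}
\frac{a_m}v\equiv a,\qquad\frac{a_{m+1}}v\equiv-a,\qquad
\frac{b_{m+1}}{v^2}\equiv a^2,\qquad v^2\ell^{-1}\equiv[S^2/V],
\end{equation}
where $a=a(V)=\Theta_{m-2}/\Theta_{m-1}$.

We show by induction that each $V_n$ is admissible and each $\beta_{dn+1}$ is
$p$-integral. The polynomial $V_0\equiv x^d$ is admissible because
$F_k(0)\not\equiv0$. Assume the claim for all indices up to $n$. Since
$n+2\le dn+d$, we have $|\beta_{n+2}|_p\le|v|_p^2$. The last congruence
in~\eqref{adm} then shows that $\beta_{dn+d+1}=-\beta_{n+2}/\Pi$ is
$p$-integral. To compute $V_{n+1}$ from~\eqref{rec_V}, write $n+2=di+j$ with
$1\le j\le d$, and put $a=a(V_i)$.

If $j\ne m,m+1$, then $V_{n+1}\equiv x^d$, which is admissible.

If $j=m$, then $V_{n+1}\equiv x^d-aS$. So $S/V_{n+1}\equiv h/(1-ah)$, which
has the same Hankel determinants as $h$. Again $V_{n+1}$ is admissible.

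If $j=m+1$, then $V_n\equiv x^d-aS$ by the previous case, with the same $a$.
Hence
\[
V_{n+1}\equiv x^d+aS+a^2\Bigl[\frac{S^2}{x^d-aS}\Bigr]
=\Bigl[\frac{x^{2d}}{x^d-aS}\Bigr].
\]
It follows that $S/V_{n+1}\equiv h-ah^2+O(x^{-d-2})$. Thus
$H_k(S/V_{n+1})\equiv F_k(a)\not\equiv0$ for $k\le m$.

The induction is complete, and every $\ell_n$ is regular.
\end{proof}

For $d=4$ the condition on the roots says that $u_2-u_1^2$ is a quadratic
non-residue modulo $p$. In general it holds with positive probability. To see
this we use the familiar method of bounding the value set of a rational
function by Weil's theorem.

\begin{lemma}\label{lem_weil}
Let $d=2m\ge4$. There is $c>0$ such that, for all large primes $p$, at least
$cp^{d-2}$ vectors $(u_1,\ldots,u_{d-2})\in\FF_p^{d-2}$ have the property
that none of $F_2,\ldots,F_m$ has a root in $\FF_p$.
\end{lemma}

\begin{proof}
Let $2\le k\le m$. The variable $u_{2k-2}$ occurs only in the corner entry of
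the determinant $F_k$, with coefficient $1$. So $F_k=u_{2k-2}F_{k-1}-G$,
where $G$ depends only on $a,u_1,\ldots,u_{2k-3}$. Put $\psi=G/F_{k-1}$. We
first show that
\begin{equation}\label{crit}
\psi(a)=\psi(0)+\gamma a^2+O(a^3),\qquad
0\ne\gamma\in\ZZ[u_1,\ldots,u_{2k-3},W_{k-1}^{-1}].
\end{equation}

All Taylor coefficients of $\psi$ lie in this ring, so we may work over
$\QQ(u_1,\ldots,u_{d-2})$. Let $\pi/q$ be the $(k-1)$th convergent of $h$,
with $q$ monic. By~\eqref{orth}, the differential of $H_k/H_{k-1}$ at $h$ is
$f\mapsto\res(fq^2)$. Indeed, the variation $\dot q$ of $q$ has degree less
than $k-1$, so $\res(hq\dot q)=0$. Now
\[
h-ah^2=\frac h{1+ah}-a^2h^3+O(a^3),
\]
and $h/(1+ah)$ has the same Hankel determinants as $h$. Therefore
\[
u_{2k-2}-\psi(a)=\frac{F_k(a)}{F_{k-1}(a)}
=\frac{W_k}{W_{k-1}}-a^2\res(h^3q^2)+O(a^3).
\]
Since $hq=\pi+O(x^{-k})$ and $\pi$ is monic of degree $k-2$, we obtain
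$\gamma=\res(h\pi^2)$. At the point $u_i=1/(i+1)$ this equals
$\int_0^1\pi(x)^2dx>0$. This proves~\eqref{crit}.

Next, fix $u_1,\ldots,u_{2k-3}\in\FF_p$ such that $F_{k-1}$ has no root in
$\FF_p$ and $\gamma\ne0$. Then $\psi$ maps $\FF_p$ to itself, and its fibres
have at most $k$ elements. The polynomial $F_k$ has no root if and only if
$u_{2k-2}\notin\psi(\FF_p)$. Consider the plane curve
\[
\frac{G(a)F_{k-1}(a')-G(a')F_{k-1}(a)}{a-a'}=0,
\]
of degree at most $2k$. By~\eqref{crit}, its equation begins with
$\gamma W_{k-1}^2(a+a')$. So the origin is a smooth point, and the unique
geometric component through it is defined over $\FF_p$. For odd $p$ this
component is not the diagonal.

By Weil's theorem (see~\cite{LW}), an absolutely irreducible plane curve of
bounded degree over $\FF_p$ has $p+O(\sqrt p)$ points. So for large $p$ there
are at least $p/2$ ordered pairs $a\ne a'$ with $\psi(a)=\psi(a')$. If $n_t$
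are the sizes of the non-empty fibres of $\psi$, then
\[
p-|\psi(\FF_p)|=\sum_t(n_t-1)\ge\frac1k\sum_tn_t(n_t-1)\ge\frac p{2k}.
\]

We finish by induction on $k$. Suppose that $\gg p^{2k-4}$ vectors
$(u_1,\ldots,u_{2k-4})$ leave $F_1,\ldots,F_{k-1}$ without roots, which is
trivial for $k=2$. Choose $u_{2k-3}$ freely and discard the $O(p^{2k-4})$
vectors with $\gamma=0$. Each of the remaining $\gg p^{2k-3}$ vectors admits
at least $p/(2k)$ suitable values of $u_{2k-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_dens}(a)]
For $d=2$ the claim follows from Theorem~\ref{th_fin}(a). Let $d\ge3$. Choose
integers $|y_j|\le N$ and $1\le z_j\le N$ uniformly and independently, and
put $u_j=y_j/z_j$. Since $|\QQ_N|\gg N^2$, it is enough to show that the
probability that $\vu$ is exceptional tends to zero.

For a prime $p$, let $E_p$ be the event that $p\mid z_{d-1}$,
$p\nmid y_{d-1}z_1\cdots z_{d-2}$, and in addition
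\begin{itemize}
\item for odd $d$, $W_1\cdots W_m\not\equiv0\pmod p$;
\item for even $d$, none of $F_2,\ldots,F_m$ has a root modulo $p$.
\end{itemize}
By Propositions~\ref{prop_odd} and~\ref{prop_even}, $\vu$ is not exceptional
if some $E_p$ occurs. The event $E_p$ depends only on the residues of the
$y_j,z_j$ modulo $p$. For $p\ge p_0(d)$ it contains a proportion at least
$c/p$ of the residue classes, where $c=c(d)>0$. For odd $d$ this holds
because $W_1\cdots W_m$ is a non-zero polynomial modulo $p$, and for even $d$
it follows from Lemma~\ref{lem_weil}. By the Chinese remainder theorem, the
upper limit of our probability is at most $\prod_{p_0\le p\le T}(1-c/p)$ for
every $T$. This product tends to zero as $T\to\infty$.
\end{proof}

\section{New well approximable series}

Put $U_j(x)=\prod_{t<j}P^*(x^{d^t})$. It has degree $d^j-1$, and
$g_\vu(x)=U_j(x)g_\vu(x^{d^j})$. As in \cite{Ba1,Ba2}, it follows that for
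polynomials $p,q$,
\begin{equation}\label{lift}
qg_\vu-p=O(x^{-e-1})\quad\Longrightarrow\quad
q(x^{d^j})g_\vu-U_j\,p(x^{d^j})=O(x^{-ed^j-1}).
\end{equation}
The effect of common factors on the right hand side was analysed
in~\cite{Ba2}. We create such a factor at a prescribed step.

\begin{proof}[Proof of Theorem~\ref{th_exc}]
Let $n=d^k$. Since $(x-u_1)g_\vu-1=O(x^{-2})$, formula~\eqref{lift} gives
\[
(x^n-s^n)g_\vu-U_k=O(x^{-n-1}).
\]
Both $x^n-s^n$ and $U_k$ are divisible by $x-s$. Dividing by it, we get
$qg_\vu-p=O(x^{-n-2})$ with $\deg q=n-1$. Apply~\eqref{lift} again. The
coefficients of $q(x^{d^j})$ give a linear relation between the columns of
the $i$th Hankel matrix, and so
\[
H_i(g_\vu)=0\qquad\mbox{for }\ (n-1)d^j<i\le(n+1)d^j,\quad j\ge0.
\]
Hence $\vu$ is exceptional. The function $g_\vu$ is not rational, because it
is analytic for $|x|>1$ and vanishes there at the infinitely many solutions
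of $x^{d^t}=s$, $t\ge0$. Theorem~B now gives
$\mu(g_\vu(b))\ge1+(n+1)/(n-1)$, as required.

For fixed $s$, the integer points of the hyperplane $P^*(s)=0$ are
parametrised by $(u_1,\ldots,u_{d-2})\in\ZZ^{d-2}$. Those with
$u_1\in\{s^{d^k}:k\ge1\}$ are exceptional and are Zariski dense in the
hyperplane. There are infinitely many such hyperplanes, which proves the
density statement.

It remains to bound the exponents from above. Suppose that
$H_1(g_\vu),\ldots,H_{dM}(g_\vu)$ are non-zero. Apply~\eqref{lift} to the
convergent $p/q$ with $\deg q=i\le dM$. By Legendre's theorem,
$U_jp(x^{d^j})/q(x^{d^j})$ reduces to a convergent. The cancelled factor
divides $U_j$, so the reduced denominator has degree in $((i-1)d^j,id^j]$.
For $M<i\le dM$ and $j\ge0$ these intervals tile $(M,\infty)$, and the ratio
of the endpoints of each is at most $1+1/M$. By Theorem~B,
\[
\mu(g_\vu(b))\le1+(1+1/M)^2.
\]
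Now let $d=3$ and fix $s$. By \cite[Theorem~7]{Ba1}, no pair $(0,v)$ with
rational $v\ne0$ is exceptional. So each polynomial
$t\mapsto H_i(g_{(t,-s^2-st)})$ is non-zero at $t=0$ and has finitely many
roots. Taking $t=s^{3^k}$, we see that any given $M$ can be used once $k$ is
large enough.
\end{proof}

\section{Badly approximable series for $d=3$}

Let $\vu=(u,v)$ and $D=u^2-v$. Let $r_1,r_2$ be the complex roots of
$P^*=x^2+ux+v$. Either root $r$ satisfies $r^3=Dr+uv$. Write
\[
\ell_n=B_n(x+A_n),\qquad L_n=\ell_n(r),\qquad N_n=\ell_n(r_1)\ell_n(r_2).
\]
Then $\ell_n$ is regular if and only if its coefficient $B_n$ at $x$ and the
number $N_n$ are both non-zero. In that case
\[
\beta_{3n+2}=B_n,\qquad\alpha_{3n+2}=u-A_n,\qquad\alpha_{3n+3}=A_n,
\]
\[
\beta_{3n+3}=A_n^2-uA_n+v=N_n/B_n^2.
\]
Put $e_0=0$ and $e_n=\beta_{3n+1}$ for $n\ge1$. Theorem~\ref{th_rec} gives
$B_n=D-e_n$, $A_n=L_n/B_n-r$, $L_0=r^3-u$ and, for positive indices on the
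left,
\begin{equation}\label{rec3}
\begin{aligned}
L_{3k}&=r^3-u+\frac{e_k}{L_{3k-1}},&
e_{3k}&=\frac{e_kB_{3k-1}}{N_{3k-1}},\\
L_{3k+1}&=r^3+u-A_k+\frac{B_k}{L_{3k}},\qquad&
e_{3k+1}&=\frac{B_kB_{3k}}{N_{3k}},\\
L_{3k+2}&=r^3+A_k+\frac{\beta_{3k+3}}{L_{3k+1}},&
e_{3k+2}&=\frac{\beta_{3k+3}B_{3k+1}}{N_{3k+1}}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th_d3}]
Suppose that there are infinitely many such pairs. Choose a sequence of them
along which $|v|\to\infty$ and either $|D|\to\infty$ or $D$ is constant. The
symbols $o$ and $O$ refer to this sequence and are uniform in the indices
of~\eqref{rec3}. We show that all $\ell_n$ are regular for every sufficiently
late pair, which contradicts Theorem~\ref{th_rec}.

\medskip\noindent\textbf{The case $|D|\to\infty$.} Put
$\theta=1/(1+\varepsilon)$. We have $|v|\le|r|^2+|ru|$ and
$|u|^{4/3}\le\theta|v|$. If $|u|>\theta|r|^3$, these give
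$|v|\le O(|v|^{1/2})+\theta^{2/3}|v|$, which fails for large $|v|$. So
$z=u/r^3$ satisfies $|z|\le\theta$ for both roots. Consequently
\[
|r|\to\infty,\qquad v=O(r^4),\qquad D=r^6(z^2+o(1)),\qquad D^2=O(v^3).
\]
Let $\kappa=(1-\theta)/3$. We prove by induction that, for both roots,
\begin{equation}\label{ind1}
\kappa\le|L_n/r^3|\le\kappa^{-1},\qquad|e_n|\le|D|^{1/2}.
\end{equation}
This holds for $n=0$. Whenever it holds, $\ell_n$ is regular and
\[
B_n=D(1+o(1)),\qquad A_n=o(r^3),\qquad\beta_{3n+3}=o(r^6),\qquad
|N_n|\asymp|v|^3.
\]
If~\eqref{ind1} holds for all smaller indices, then~\eqref{rec3} gives in
turn
\[
\frac{L_{3k}}{r^3}=1-z+o(1),\qquad
\frac{L_{3k+1}}{r^3}=1+z+\frac{z^2}{1-z}+o(1)=\frac1{1-z}+o(1),
\]
and $L_{3k+2}/r^3=1+o(1)$. Also $e_{3k}$ and $e_{3k+1}$ are
$O(D^2/v^3)=O(1)$, while
$e_{3k+2}=N_kB_{3k+1}/(B_k^2N_{3k+1})=O(1/D)$. So~\eqref{ind1} persists.

\medskip\noindent\textbf{The case of constant $D$.} By
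\cite[Theorem~1.1]{BE} with $p=3$, an integer pair with $3\nmid u^2-v$ is
not exceptional. Hence $D\le-3$ or $D\ge6$. Now $|u|\to\infty$, $r=O(u)$ and
$r^3=u^3(1+o(1))$. The numbers $t_n=A_n/u^3$ are real, and we prove by
induction that
\begin{equation}\label{ind2}
\tfrac12\le|L_n/u^3|\le2,\qquad|e_n|\le\tfrac12|D|,\qquad
-\tfrac7{10}\le t_n\le\tfrac3{10}.
\end{equation}
Assume this for all smaller indices and put $t=t_k$. Then~\eqref{rec3} gives
the following values, up to $o(1)$. The first row includes the base case
$n=0$.
\[
\begin{array}{c|ccc}
n&L_n/u^3&e_n/D&Dt_n\\\hline
3k&1&0&1\\
3k+1&1-t&0&1-t\\
3k+2&\ 1/(1-t)\ &\ t^2/(1-t)^2\ &\ (1-t)/(1-2t)
\end{array}
\]
For $-7/10\le t\le3/10$ the entries of the three columns lie in
$[10/17,17/10]$, $[0,9/49]$ and $[7/10,7/4]$ respectively. Since $D\le-3$ or
$D\ge6$, the number $t_n$ lies within $o(1)$ of $[-7/12,7/24]$, which is
inside $(-7/10,3/10)$. Thus~\eqref{ind2} persists and every $\ell_n$ is
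regular.
\end{proof}

\noindent\textbf{Remark.} For $D=3$ the map $t\mapsto(1-t)/(D(1-2t))$ is an
elliptic M\"obius transformation, so it has no invariant interval. This is
why the argument does not cover the parabola $v=u^2-3$.

\end{document}
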